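\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[A short proof of the Tang--Wei--Yan theorem]{\textbf{A short proof of the Tang--Wei--Yan theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Codazzi tensor with simple eigenvalues on a closed Riemannian manifold $M^n$ of nonnegative total scalar curvature. Tang, Wei and Yan proved that if the first $n-1$ power sums of the eigenvalues are constant, then so are the eigenvalues. We give a short, self-contained proof. The algebraic inequality at the heart of the theorem is obtained by counting the sign changes of a piecewise linear function, without solving for the derivatives of the eigenvalues.
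\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A hypersurface of the unit sphere is called isoparametric when its principal curvatures are constant. The following problem, which grew out of a question of Chern \cite{Che68}, has motivated many characterizations of these hypersurfaces.

\vspace{2mm}
\noindent
\textbf{Chern's conjecture (strong version).} Every closed minimal hypersurface of $S^{n+1}$ whose scalar curvature is constant is isoparametric.
\vspace{2mm}

Chang \cite{Cha93} settled the case $n=3$. In the same dimension, de Almeida and Brito had treated hypersurfaces with constant mean curvature and constant nonnegative scalar curvature by means of an intrinsic theorem. To state it, recall that a smooth symmetric $(0,2)$ tensor field $\mathfrak a$ is a \emph{Codazzi tensor} if $\nabla\mathfrak a$ is symmetric in all three arguments. We write $\mathcal A$ for the corresponding $(1,1)$ tensor and $R_M$ for the scalar curvature. Manifolds are taken to be connected.

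\begin{thm}[\textbf{de Almeida and Brito \cite{dB90}}]
Let $\mathfrak a$ be a Codazzi tensor on a closed Riemannian manifold $M^3$ with $R_M\geq0$. If $\tr(\mathcal A)$ and $\tr(\mathcal A^2)$ are constant, then so is $\tr(\mathcal A^3)$.
\end{thm}

The purpose of this note is to give a simpler proof of the following counterpart in higher dimensions. It was stated in \cite{TWY20} for $n>3$, and the proof below includes $n=3$.

\begin{thm}[\textbf{Tang, Wei and Yan \cite{TWY20}}]\label{main}
Let $M^n$ $(n\geq3)$ be a closed Riemannian manifold with $\int_MR_M\geq0$, carrying a smooth symmetric $(0,2)$ tensor field $\mathfrak a$ such that
\begin{enumerate}
\item[(i)] $\mathfrak a$ is a Codazzi tensor;
\item[(ii)] the eigenvalues $\lambda_1,\dots,\lambda_n$ of $\mathcal A$ are distinct at every point;
\item[(iii)] $\tr(\mathcal A^k)$ is constant for $k=1,\dots,n-1$.
\end{enumerate}
Then
\begin{enumerate}
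\item[(a)] $\lambda_1,\dots,\lambda_n$, and hence $\tr(\mathcal A^n)$, are constant;
\item[(b)] $\int_MR_M=0$, and in fact $R_M\equiv0$.
\end{enumerate}
\end{thm}

Applied to the second fundamental form, the theorem reads as follows.

\begin{cor}[\cite{TWY20}]
A closed hypersurface $M^n$ $(n\geq3)$ of $S^{n+1}$ with $\int_MR_M\geq0$ is isoparametric and scalar flat, provided that its principal curvatures are everywhere distinct and their first $n-1$ power sums are constant.
\end{cor}

The proof in \cite{TWY20} has three steps. First, an integral formula is derived by differentiating an $(n-1)$-form modelled on that of \cite{dB90}. Second, a Vandermonde system is solved to express each $d\lambda_p$ through $d\tr(\mathcal A^n)$. Third, the resulting coefficients
\begin{equation}\label{L}
L(r)=\sum_{\substack{p,q\neq r\\ p\neq q}}
\frac{1}{(\lambda_r-\lambda_p)(\lambda_r-\lambda_q)
\prod_{k\neq p}(\lambda_k-\lambda_p)\prod_{l\neq q}(\lambda_l-\lambda_q)}
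\end{equation}
are shown to be negative. This last step is the main difficulty. It uses a passage to reciprocal variables, an interpolation identity, the choice of an extremal index according to the sign of a sum, and a product of exponential estimates.

Tang and Yan \cite{TY23} later removed (ii) under the pointwise hypothesis $R_M\geq0$; we do not treat that extension. Recently Cheng, Lipa and Zhou \cite{CLZ26} gave new proofs of both results, stated for $R_M\geq0$. They replace the $(n-1)$-form by the vector field $\sum_i\nabla_{e_i}e_i$ of an eigenframe, and they compute $d\lambda_p$ from the characteristic polynomial. Both \cite{TY23} and \cite{CLZ26} rely on the inequality $L(r)<0$ of \cite{TWY20}.

What is new here is that the second and third steps are replaced by a single count of signs (Section 2). After a summation by parts, the derivative of (iii) says that a certain function with $n-1$ linear pieces is orthogonal to all polynomials of degree at most $n-3$. Its pieces must then alternate in sign, and the inequality follows by expanding squares. This way of forcing sign changes is classical, and is familiar from the theory of orthogonal polynomials \cite[\S3.3]{Sze75}.

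The integral formula in Section 3 is that of \cite{TWY20}, in the divergence form of \cite{CLZ26}, and it uses the same three-term cancellation. We shorten its derivation by summing the Bochner--Yano identity \cite{Yan52} over the eigendirections. Such sums over mutually orthogonal distributions appear in the work of Rovenski \cite{Rov20a, Rov20b}.

\section{An inequality from sign changes}

\begin{lem}\label{lem}
Let $n\geq3$, let $\lambda_1<\dots<\lambda_n$ be real numbers, and fix an index $r$. If the real numbers $c_p$ $(p\neq r)$ are not all zero and satisfy
\begin{equation}\label{moments}
\sum_{p\neq r}c_p(\lambda_p-\lambda_r)^k=0\qquad(k=2,\dots,n-1),
\end{equation}
then $\big(\sum_{p\neq r}c_p\big)^2<\sum_{p\neq r}c_p^2$.
\end{lem}

\begin{proof}
After a translation, $\lambda_r=0$. Put $c_r=-\sum_{p\neq r}c_p$ and $s_p=c_1+\dots+c_p$, so that $s_0=s_n=0$ and $c_p=s_p-s_{p-1}$. Define
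\[
F(x)=s_p\,x\qquad\text{for }\lambda_p<x<\lambda_{p+1},\quad p=1,\dots,n-1.
\]
On each of these $n-1$ intervals $F$ is positive, negative or identically zero, and it is not zero on all of them. For $k=2,\dots,n-1$, summation by parts gives
\[
k\int_{\lambda_1}^{\lambda_n}F(x)\,x^{k-2}\,dx
=\sum_{p=1}^{n-1}s_p(\lambda_{p+1}^k-\lambda_p^k)
=-\sum_{p=1}^nc_p\lambda_p^k=0.
\]
Thus $F$ is orthogonal to every polynomial of degree at most $n-3$.

It follows that $F$ changes sign at least $n-2$ times, where intervals on which $F$ vanishes are ignored. Otherwise a polynomial $h$ with one simple root at each sign change would have degree at most $n-3$, whereas $Fh$ would keep one sign and have nonzero integral.

As there are only $n-1$ intervals, $F$ vanishes on none of them and changes sign at each of $\lambda_2,\dots,\lambda_{n-1}$. The factor $x$ changes sign only at $\lambda_r$. Therefore
\[
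s_{r-1}s_r\geq0,\qquad s_{p-1}s_p\leq0\quad(p\neq r),\qquad s_1s_2\neq0,
\]
where the products at the two ends vanish because $s_0=s_n=0$. Expanding $c_p^2=(s_p-s_{p-1})^2$, we get
\[
c_r^2\;\leq\;s_{r-1}^2+s_r^2\;\leq\;\sum_{p\neq r}(s_{p-1}^2+s_p^2)\;\leq\;\sum_{p\neq r}c_p^2 .
\]
The middle inequality holds because $s_{r-1}^2$ and $s_r^2$, when nonzero, occur in the terms $p=r-1$ and $p=r+1$ respectively. Since $s_1s_2\neq0$, the first inequality is strict if $r=2$, and the last is strict if $r\neq2$.
\end{proof}

\begin{rem}
The solutions of \eqref{moments} are the multiples of the one given by $1/c_p=(\lambda_r-\lambda_p)\prod_{k\neq p}(\lambda_k-\lambda_p)$. So Lemma \ref{lem} is equivalent to the negativity of \eqref{L}. We shall not need this explicit solution.
\end{rem}

\section{Proof of Theorem \ref{main}}

By (ii), the eigenvalues $\lambda_1<\dots<\lambda_n$ are smooth functions on $M$. Locally they have smooth unit eigenvector fields $e_1,\dots,e_n$, each unique up to sign. By (i), the components $\mathfrak a_{pqr}=(\nabla_{e_p}\mathfrak a)(e_q,e_r)$ are symmetric in $p,q,r$. Differentiating $\mathcal Ae_r=\lambda_re_r$ gives
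\[
\mathfrak a_{pqr}=e_p(\lambda_r)\,\delta_{qr}+(\lambda_r-\lambda_q)\langle\nabla_{e_p}e_r,e_q\rangle .
\]
Hence the matrix entry $\langle\nabla_{e_p}e_r,e_q\rangle$ of the endomorphism $\nabla e_r$ equals $\mathfrak a_{pqr}/(\lambda_r-\lambda_q)$ for $q\neq r$. It vanishes for $q=r$, since $|e_r|=1$. As $\mathfrak a_{ppr}=\mathfrak a_{rpp}=e_r(\lambda_p)$, the diagonal entries with $p\neq r$ are
\begin{equation}\label{c}
c_{pr}:=\langle\nabla_{e_p}e_r,e_p\rangle=\frac{e_r(\lambda_p)}{\lambda_r-\lambda_p}.
\end{equation}
Consequently $\dv e_r=\sum_{p\neq r}c_{pr}$ and
\[
\tr\big((\nabla e_r)^2\big)=\sum_{p\neq r}c_{pr}^2
+\sum_{\substack{p,q\neq r\\p\neq q}}\frac{\mathfrak a_{pqr}^2}{(\lambda_r-\lambda_p)(\lambda_r-\lambda_q)}.
\]
The last sum disappears when we add over $r$, because $\mathfrak a_{pqr}$ is symmetric and, for distinct $x,y,z$,
\[
\frac1{(x-y)(x-z)}+\frac1{(y-z)(y-x)}+\frac1{(z-x)(z-y)}=0.
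\]

For any vector field $V$, contracting the Ricci identity $\nabla_i\nabla_jV^i-\nabla_j\nabla_iV^i=\Ric_{ij}V^i$ with $V^j$ and using the product rule gives the Bochner--Yano identity
\[
\Ric(V,V)=\dv\big(\nabla_VV-(\dv V)V\big)+(\dv V)^2-\tr\big((\nabla V)^2\big).
\]
Taking $V=e_r$ and adding over $r$, we obtain
\begin{equation}\label{div}
R_M=\dv X-\sum_{r=1}^nQ_r,
\end{equation}
where
\[
X=\sum_{r=1}^n\big(\nabla_{e_r}e_r-(\dv e_r)e_r\big),\qquad
Q_r=\sum_{p\neq r}c_{pr}^2-\Big(\sum_{p\neq r}c_{pr}\Big)^2 .
\]
Neither $X$ nor $Q_r$ depends on the signs of the $e_i$, so both are defined and smooth on all of $M$.

Now we use (iii). For every real number $t$ and $k=2,\dots,n-1$, the function $\sum_p(\lambda_p-t)^k$ is constant on $M$. Differentiate it along $e_r$ at a point, and then let $t$ be the value of $\lambda_r$ at that point. By \eqref{c},
\[
0=\sum_{p\neq r}(\lambda_p-\lambda_r)^{k-1}e_r(\lambda_p)=-\sum_{p\neq r}c_{pr}(\lambda_p-\lambda_r)^k .
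\]
This is \eqref{moments}. Lemma \ref{lem} shows that $Q_r\geq0$, with equality only where $c_{pr}=0$ for all $p\neq r$.

Finally, integrate \eqref{div} against the Riemannian measure. The divergence theorem, which needs no orientation, yields
\[
0\leq\int_MR_M=-\sum_{r=1}^n\int_MQ_r\leq0 .
\]
So $\int_MR_M=0$ and every $c_{pr}$ vanishes identically. Thus $e_r(\lambda_p)=0$ for $p\neq r$, and also $e_r(\lambda_r)=0$ because $\tr(\mathcal A)$ is constant. This proves (a). Moreover, $\dv e_r=0$ and $\langle\nabla_{e_r}e_r,e_p\rangle=-c_{rp}=0$ for $p\neq r$. Hence $X=0$, and \eqref{div} gives $R_M\equiv0$. This proves (b). \qed

\begin{thebibliography}{TWY20}

\bibitem[Cha93]{Cha93}
S. P. Chang, \emph{On minimal hypersurfaces with constant scalar curvatures in $S^4$}, J. Differential Geom. \textbf{37} (1993), 523--534.

\bibitem[Che68]{Che68}
S. S. Chern, \emph{Minimal submanifolds in a Riemannian manifold}, mimeographed lecture notes, Univ. of Kansas, 1968.

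\bibitem[CLZ26]{CLZ26}
X. Cheng, A. Lipa and D. Zhou, \emph{Divergence identity for the scalar curvature and rigidity of Codazzi tensors}, arXiv:2601.22437, 2026.

\bibitem[dB90]{dB90}
S. C. de Almeida and F. G. B. Brito, \emph{Closed 3-dimensional hypersurfaces with constant mean curvature and constant scalar curvature}, Duke Math. J. \textbf{61} (1990), 195--206.

\bibitem[Rov20a]{Rov20a}
V. Rovenski, \emph{Integral formulas for a Riemannian manifold with several orthogonal complementary distributions}, arXiv:2008.01974, 2020.

\bibitem[Rov20b]{Rov20b}
V. Rovenski, \emph{On the mixed scalar curvature of almost multi-product manifolds}, arXiv:2010.11407, 2020.

\bibitem[Sze75]{Sze75}
G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. \textbf{23}, Providence, RI, 1975.

\bibitem[TWY20]{TWY20}
Z. Z. Tang, D. Y. Wei and W. J. Yan, \emph{A sufficient condition for a hypersurface to be isoparametric}, Tohoku Math. J. (2) \textbf{72} (2020), 493--505.

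\bibitem[TY23]{TY23}
Z. Z. Tang and W. J. Yan, \emph{On the Chern conjecture for isoparametric hypersurfaces}, Sci. China Math. \textbf{66} (2023), 143--162.

\bibitem[Yan52]{Yan52}
K. Yano, \emph{On harmonic and Killing vector fields}, Ann. of Math. (2) \textbf{55} (1952), 38--45.

\end{thebibliography}
\end{document}
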